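# Solvable black holes in compactly causal symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claessens and Detournay made $AdS_l$, $l\ge3$, into a black hole by declaring singular the closed orbits of two opposite Iwasawa subgroups. They asked which semisimple symmetric spaces behave in the same way. We show that, up to a Riemannian factor, no other one does. In $AdS_l$, however, the closed orbits are also the non-open ones, and in that form the theorem extends. The non-open orbits of two opposite minimal parabolic subgroups define a black hole in an irreducible compactly causal symmetric space if and only if it is of tube type and of dimension at least three. For the non-split spaces, which include $AdS_l$ and all Hermitian Lie groups of tube type, we determine the black hole and the horizon associated with the parabolic subgroup of the Shilov boundary.

## 1. Introduction

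### 1.1 Black holes defined by light rays

Let $G$ be a connected linear semisimple Lie group with an involution $\sigma$, let $H$ be an open subgroup of $G^\sigma$, and let $M=G/H$. We write $\mathfrak g=\mathfrak h\oplus\mathfrak q$ and assume that $\mathfrak h$ contains no non-zero ideal of $\mathfrak g$. We fix a Cartan involution $\theta$ commuting with $\sigma$, with decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and denote by $\langle\,,\rangle$ minus the Killing form.

For $x=gH$ put $\sigma_x=\operatorname{Ad}(g)\sigma\operatorname{Ad}(g)^{-1}$ and $\mathfrak q_x=\operatorname{Ad}(g)\mathfrak q\simeq T_xM$. The geodesics through $x$ are the curves $\exp(sX)x$ with $X\in\mathfrak q_x$.

**Definition 1.1.** A *light cone* is a non-empty $H$-invariant subset $\mathcal L\subset\mathfrak q\setminus\{0\}$. The *light rays* from $gH$ are the curves $g\exp(sX)H$, $s\ge0$, with $X\in\mathcal L$.

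Let $\mathscr S\subset M$ be a closed set, the *singularity*. Points outside $\mathscr S$ are *regular*. A regular point is *trapped* if all its light rays meet $\mathscr S$, and *free* otherwise. The set of trapped points is denoted by $BH$, and its boundary in $M\setminus\mathscr S$ is the *horizon*. We say that $\mathscr S$ *defines a black hole* if the horizon is not empty.

Taking the boundary inside $M\setminus\mathscr S$ is the convention of [6].

### 1.2 The BTZ black hole and its solvable description

The BTZ black hole [2, 3] is a quotient of a domain of $AdS_3$, and higher-dimensional versions go back to [1]. Its relation with Iwasawa subgroups was observed in [4]. Claessens and Detournay [8], [5, Theorem 1.2] proved that the closed orbits of $AN$ and $A\bar N$ define a black hole in $AdS_l$ for every $l\geq3$. Claessens then computed the horizon for $l=4$ in [6] and described it in every dimension in [7].

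Both [5] and [8] ask for which semisimple symmetric spaces the closed orbits give a non-trivial causal structure, and suggest that the method is general. We know of no earlier result outside anti de Sitter space.

### 1.3 Generalization and group setting

Let $P=Z_K(A)AN$ be a minimal parabolic subgroup. For a parabolic subgroup $P'\supset P$, put $\bar P'=\theta P'$ and
$$\mathscr S(P')=\text{the union of the non-open orbits of }P'\text{ and of }\bar P'.$$
Let $\mathscr S_c$ be the union of the closed orbits of $AN$ and $A\bar N$. In $AdS_l$ with $l\ge 3$, every $AN$-orbit is open or closed [5], so $\mathscr S(P)=\mathscr S_c$.

The irreducible compactly causal spaces are recalled in the appendix. They carry an invariant convex cone $C\subset\mathfrak q$, described in Section 2. Unless stated otherwise, their light cone is the set of non-zero nilpotent elements of $C$. For $AdS_l$ this is the future null cone.

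In tube type there is an element $h\in\mathfrak a$ whose eigenspaces give a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Let $Q\supset P$ be the parabolic subgroup with Lie algebra $\mathfrak g_0\oplus\mathfrak g_1$.

**Theorem 1.2.** *Let $M$ be an irreducible compactly causal symmetric space.*

1. *Suppose that $M$ is of tube type and $\dim M\ge3$. Then $\mathscr S(P')$ defines a black hole whenever $P\subset P'\subset Q$. Moreover, there is a regular point every neighbourhood of which contains a non-empty open set of trapped points and a non-empty open set of free points. This remains true if the light cone is enlarged to any invariant subset of $C\setminus\{0\}$.*
2. *If $M$ is not of tube type, no point is trapped, for any $P'\supset P$ and any light cone.*
3. *In the remaining case, $AdS_2$, the horizon is empty.*

The theorem of [5, 8] is the case $M=AdS_l$, $P'=P$.

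For $x\notin\mathscr S(Q)$ there are unique elements $u_\pm(x)\in\mathfrak g_{\pm1}$ such that $\pm h-u_\pm(x)\in\mathfrak q_x$ (Lemma 3.5). Let $\Omega_\pm\subset\mathfrak g_{\pm1}$ be the open convex cones defined in (2.1).

**Theorem 1.3.** *Let $M$ be of tube type and non-split, with singularity $\mathscr S(Q)$. Then*
$$BH=\{x\notin\mathscr S(Q):\ u_+(x)\in\Omega_+,\ u_-(x)\in\Omega_-\}.$$
*The horizon consists of the regular points outside $BH$ at which $u_+\in\overline{\Omega}_+$ and $u_-\in\overline{\Omega}_-$. Every future causal geodesic issued from $BH$ meets the singularity, and no future causal curve leaves $BH$ before meeting it.*

The last theorem answers the question of [5, 8]. It explains why closed orbits have to be replaced by non-open ones.

**Theorem 1.4.** *Let $M$ be any semisimple symmetric space, with any light cone $\mathcal L$ and with singularity $\mathscr S_c$. Suppose that $BH$ has an interior point, or that $BH\neq\emptyset$ and the $H_0$-orbit of some vector of $\mathcal L$ spans $\mathfrak q$. Then $M$ is locally a product $M'\times M''$, where $M'$ is $AdS_l$ or $dS_l$ and $M''$ is Riemannian, possibly a point.*

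*For such a Lorentzian product with its future null cone, $\mathscr S_c$ defines a black hole if and only if $M'=AdS_l$ with $l\geq3$.*

The published results that we use are stated in the appendix as (T1)–(T3).

## 2. Causality and light cone

In this section $M$ is irreducible and compactly causal. The notation $Z,\gamma_j,h_j,E_j,F_j$ is that of (T2).

Let $\mathcal O$ be the union of the adjoint orbits of the $E_j$. There is one orbit for each simple ideal. The group $AN$ acts on a highest root vector by positive scalars, and $K$ fixes $Z$. Hence $\langle Z,\cdot\rangle>0$ on $\mathcal O$, the set $\mathcal O/\mathbb R_{>0}$ is compact, and $\mathcal O\cup\{0\}$ is closed.

Every long root vector lies in $\pm\mathcal O$, the sign being that of its product with $Z$. Since $\sigma Z=-Z$, we get
$$\theta\mathcal O=\mathcal O,\qquad \sigma_x\mathcal O=-\mathcal O\quad\text{for all }x\in M.$$

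Let $W$ be the convex cone generated by $\mathcal O$, and put $C=W\cap\mathfrak q$ and $C_x=W\cap\mathfrak q_x$. The non-zero vectors of $C_x$ are called *future causal*. This is the minimal causal structure of [9].

**Lemma 2.1.** *There is a constant $\kappa>0$ such that the following holds.*

1. *$\langle Y,Y'\rangle\ge0$ for all $Y,Y'\in W$.*
2. *Suppose that $\operatorname{ad}a$ is diagonalizable with eigenvalues $0,\pm1$, and let $Y=Y_{-1}+Y_0+Y_1$ be the corresponding decomposition of $Y\in\mathcal O$. Then $Y_{\pm1}\in\mathcal O\cup\{0\}$ and $2\langle Y_1,Y_{-1}\rangle=\kappa\langle a,Y\rangle^2$.*

*Proof.* Every $\operatorname{Ad}(g)Z$ is positive on $\mathcal O$, and $E_j=\lim_{t\to\infty}2e^{-2t}\operatorname{Ad}(\exp th_j)Z$. This gives (1).

The first claim of (2) follows from $Y_{\pm1}=\lim_{t\to\infty} e^{-t}\operatorname{Ad}(\exp(\pm ta))Y$, as in [12]. Next, the eigenvalues of $\operatorname{ad}h_j$ lie in $[-2,2]$, and the eigenspaces for $\pm2$ are $\mathbb RE_j$ and $\mathbb RF_j$. So, with $\kappa=-2/\langle E_j,F_j\rangle$,
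$$[Y,[Y,U]]=\kappa\langle Y,U\rangle Y\qquad(U\in\mathfrak g)$$
holds for $Y=E_j$, and hence on $\mathcal O$. Take $U=a$ and pair with $a$. The left side becomes $-\langle[Y,a],[Y,a]\rangle=2\langle Y_1,Y_{-1}\rangle$. ∎

In tube type we define
$$\Omega_\pm=\{u\in\mathfrak g_{\pm1}:\ \langle u,Y\rangle>0\text{ for all }Y\in\mathcal O\cap\mathfrak g_{\mp1}\}.\tag{2.1}$$
These open convex cones contain the components of $Z$ in $\mathfrak g_{\pm1}$, so they are not empty. Their closures are given by the corresponding weak inequalities.

## 3. Open and closed orbits

### 3.1 Codimension of an orbit

When we work at a point $x$ that is adapted in the sense of (T1), we write $\sigma,\mathfrak h,\mathfrak q$ for the objects attached to $x$.

**Lemma 3.1.** *If $P'$ is parabolic with nilradical $\mathfrak n'$, then $\operatorname{codim}P'x=\dim(\mathfrak n'\cap\mathfrak q_x)$. At an adapted point, $\operatorname{codim}Px$ is the sum of the following contributions:*

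- *$\dim\mathfrak g_\alpha$ for each pair $\{\alpha,\sigma\alpha\}$ of distinct positive roots;*
- *$\dim(\mathfrak g_\alpha\cap\mathfrak q)$ for each positive root with $\sigma\alpha=\alpha$.*

*Proof.* As in [5], the tangent space of the orbit is the projection of $\operatorname{Lie}P'$ on $\mathfrak q_x$. Its orthogonal in $\mathfrak q_x$ is $\mathfrak n'\cap\mathfrak q_x$. For the second claim, use $\mathfrak n\cap\mathfrak q\subset\mathfrak n\cap\sigma\mathfrak n$. ∎

The next lemma says that only hypersurfaces can trap light.

**Lemma 3.2.** *Let $\mathscr S$ be a finite union of orbits of two parabolic subgroups $P_1,P_2$. Let $x=gH$ and $E\in\mathfrak q$, and suppose that $g\eta\exp(\mathbb RE)H$ meets $\mathscr S$ for every $\eta\in H_0$. Assume one of the following:*

- *(a) $P_1x$ and $P_2x$ are open;*
- *(b) $\operatorname{Ad}(H_0)E$ spans $\mathfrak q$, and each $P_ix$ has larger dimension than the $P_i$-orbits that make up $\mathscr S$.*

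*Then one of the orbits that make up $\mathscr S$ has codimension at most one.*

*Proof.* Inversion in $G$ matches the $P_i$-orbits in $M$ with the $H$-orbits in $G/P_i$, and preserves codimension. Put $b_i=g^{-1}P_i$ and $\psi(s,z)=\exp(sE)z$. The hypothesis says that, for every $\eta\in H_0$, there are an index $i$ and a singular $H$-orbit $\Sigma\subset G/P_i$ with $\eta^{-1}b_i\in\psi(\mathbb R\times\Sigma)$.

Hence, for some $i$ and $\Sigma$, the set $\psi(\mathbb R\times\Sigma)$ meets $H_0b_i$ in a subset of positive measure. Therefore $\dim H_0b_i\le d+1$, where $d=\dim\Sigma$. This settles case (a).

In case (b) we have $\dim H_0b_i=d+1$, and it suffices to show that $H_0b_i$ is open. By the area formula, the points of $\mathbb R\times\Sigma$ where $\psi$ is not an immersion have an image of zero $(d+1)$-dimensional measure. The rest of the image is a countable union of $(d+1)$-dimensional submanifolds, all tangent to the vector field of $E$.

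One of these submanifolds meets $H_0b_i$ in a set of positive measure. At the density points of that set the two tangent spaces agree. By analyticity, the field of $E$ is tangent to $H_0b_i$ everywhere. Thus $\operatorname{Ad}(H_0)E$, and with it $\mathfrak q$, lies in the sum of $\mathfrak h$ and the isotropy algebra of $b_i$. So $H_0b_i$ is open. ∎

### 3.2 Closed orbits

The $AN$-orbits inside a $P$-orbit are permuted transitively by the compact group $Z_K(A)$, so they have equal dimensions. Orbits are semi-algebraic, so the boundary of an orbit consists of orbits of smaller dimension. It follows that $\mathscr S_c$ is also the union of the closed orbits of $P$ and $\bar P$.

**Proposition 3.3.** *In any semisimple symmetric space, all closed $P$-orbits have the same codimension $c$. If $c=1$, then $M$ is locally the product of $AdS_l$ or $dS_l$ with a Riemannian symmetric space.*

*Proof.* Work at an adapted point of a closed orbit, and let $\mathfrak q^0$ be the centralizer of $\mathfrak a\cap\mathfrak h$ in $\mathfrak q$. By (T1), $\sigma$ permutes the positive roots that do not vanish on $\mathfrak a\cap\mathfrak h$. It sends the other roots to their negatives. Hence
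$$\mathfrak q=(\mathfrak n\cap\mathfrak q)\oplus\mathfrak q^0\oplus\theta(\mathfrak n\cap\mathfrak q),\qquad 2c=\dim\mathfrak q-\dim\mathfrak q^0 .$$
The space $\mathfrak a\cap\mathfrak h$ is maximal abelian in $\mathfrak p\cap\mathfrak h$, and all such spaces are conjugate. So $c$ does not depend on the orbit.

Suppose $c=1$. By conjugacy, every element of $\mathfrak p\cap\mathfrak h$ acts on $\mathfrak q$ with rank at most two. This action is symmetric for the scalar product $\langle\cdot,\theta\cdot\rangle$ and exchanges $\mathfrak q\cap\mathfrak k$ with $\mathfrak q\cap\mathfrak p$. It is thus given by a map of rank at most one between these two spaces.

A linear space of maps of rank at most one has a common image or a common kernel. So there are a line in one of the two spaces and a subspace in the other, with Lorentzian sum $\mathfrak q'$, such that $\mathfrak p\cap\mathfrak h$ acts by all the boosts of $\mathfrak q'$ and kills $\mathfrak q''=\mathfrak q'^\perp$.

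The space $\mathfrak q'=[\mathfrak p\cap\mathfrak h,\mathfrak q]$ is $\mathfrak h$-stable, and so is $\mathfrak q''$. Then $\langle[\mathfrak q',\mathfrak q''],\mathfrak h\rangle=0$, so $[\mathfrak q',\mathfrak q'']=0$. Therefore $\mathfrak g$ is the direct sum of the ideals $\mathfrak q'+[\mathfrak q',\mathfrak q']$ and $\mathfrak q''+[\mathfrak q'',\mathfrak q'']$.

The first factor has isotropy $\mathfrak{so}(\mathfrak q')$, so it has constant non-zero curvature. The second has compact isotropy, so it is Riemannian. ∎

*Proof of the first part of Theorem 1.4.* If $BH$ has an interior point, it has one whose $P$-orbit and $\bar P$-orbit are both open, and Lemma 3.2(a) applies. Under the other hypothesis Lemma 3.2(b) applies, because a non-closed orbit has a closed orbit of smaller dimension in its closure.

In both cases $c\le1$. If $c=0$, then $\mathscr S_c=M$ and there is no regular point. So $c=1$, and Proposition 3.3 applies. ∎

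The second part is proved in Section 5.2.

### 3.3 Spaces that are not of tube type

**Proposition 3.4.** *If $M$ is irreducible, compactly causal and not of tube type, then no $P$-orbit has codimension one.*

*Proof.* Work at an adapted point, and let $V_j=\mathfrak g_{\gamma_j/2}$, of dimension $2b$. An involutive automorphism that preserves $V_j$ and sends $E_j$ to $-E_j$ is antisymplectic on $V_j$ by (T2). Both of its eigenspaces in $V_j$ then have dimension $b$.

The involution $\sigma$ permutes the long roots. Suppose $\sigma\gamma_j=\gamma_k$. If $k\neq j$, Lemma 3.1 gives codimension at least $1+2b$. If $k=j$, then $\sigma E_j=-E_j$, and the codimension is at least $1+b$. So we may assume that every $\sigma\gamma_j$ is negative.

Only the roots $\alpha=(\gamma_i-\gamma_j)/2$ can then contribute, and their multiplicity $m$ is at least $2$. Codimension one therefore forces, for one such $\alpha$,
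$$\sigma\gamma_i=-\gamma_j,\qquad \mathfrak g_\alpha\cap\mathfrak q=\mathbb RX,\quad X\ne0.$$
In particular $\mathfrak g$ is simple.

Scale $X$ so that $X$ and $-\theta X$ belong to an $\mathfrak{sl}_2$-triple. Then $w=\exp\frac\pi2(X+\theta X)$ represents the reflection in $\alpha$. The automorphism $\rho=\operatorname{Ad}(w)\theta\sigma$ is an involution, because $\theta\sigma(w)=w^{-1}$. It fixes $\gamma_i$ and $\gamma_j$, and it sends $\mathcal O$ to $-\mathcal O$.

We claim that $\rho=-1$ on $\mathfrak g_\alpha$. The automorphism $\operatorname{Ad}(w)\theta$ fixes the triple pointwise, so $\rho X=-X$. A non-zero $X'\in\mathfrak g_\alpha\cap\mathfrak h$ generates a three-dimensional module for the triple. Its zero weight vector $[\theta X,X']$ lies in $\mathfrak k$, since $\langle\theta X,X'\rangle=0$. This vector is fixed by $\theta$ and reversed by $\operatorname{Ad}(w)$. So $\operatorname{Ad}(w)\theta=-1$ on the module, and $\rho X'=-X'$.

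Choose $v\neq0$ in $V_j$ with $\rho v=v$. The map $X'\mapsto[X',v]$ sends $\mathfrak g_\alpha$ into the $(-1)$-eigenspace of $\rho$ in $V_i$. It is injective, because $v$ has weight $-1$ for the triple attached to any non-zero $X'$. Hence $m\le b$. By (T2) this excludes $\mathfrak{so}^*(4n+2)$ and $\mathfrak e_{6(-14)}$.

It remains to consider $\mathfrak{su}(p,q)$ with $p\ne q$. Its automorphisms come from linear or antilinear isometries of $\mathbb C^{p,q}$, and the linear ones preserve $\mathcal O$. So $\rho$ comes from an antilinear isometry. This isometry preserves the weight lines $L_i,L_j$ of weights $\gamma_i/2,\gamma_j/2$. Thus $\rho$ is antilinear on $\mathfrak g_\alpha\simeq\operatorname{Hom}_{\mathbb C}(L_j,L_i)$, which contradicts $\rho=-1$. ∎

A non-open $P'$-orbit is a finite union of non-open $P$-orbits. Hence Proposition 3.4 and Lemma 3.2(a) prove Theorem 1.2(2).

### 3.4 Open orbits in tube type

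From here until the end of Section 4, $M$ is of tube type. Choose a basis $(v_i)$ of $\mathfrak g_{1}$ and put $f_+(x)=\det\langle v_i,\sigma_xv_j\rangle$. Define $f_-$ in the same way from $\mathfrak g_{-1}$.

**Lemma 3.5.** *The orbit $Qx$ is open if and only if $f_+(x)\ne0$. In that case there is a unique $u_+(x)\in\mathfrak g_1$ such that $a_+(x)=h-u_+(x)$ lies in $\mathfrak q_x$, and it depends smoothly on $x$. The same holds for $\bar Q$, $f_-$ and $a_-(x)=-h-u_-(x)$. In particular $\mathscr S(Q)=\{f_+f_-=0\}$.*

*Proof.* The group $P$ preserves $\mathfrak g_1$ and $h+\mathfrak g_1$, so we may assume that $x$ is adapted.

If some $\sigma\gamma_j$ is positive, then $E_j-\sigma E_j$ is a non-zero vector of $\mathfrak g_1\cap\mathfrak q$. The orbit is then not open. Also $f_+(x)=0$, because $\mathfrak g_1$ is isotropic.

Otherwise $\sigma h=-h$ and $\sigma\mathfrak g_1=\mathfrak g_{-1}$. Then the orbit is open, $f_+(x)\ne0$, and $u_+(x)=0$ is a solution. Uniqueness and smoothness hold because $u\mapsto u+\sigma_xu$ is injective on $\mathfrak g_1$. ∎

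Note that $a_+=\operatorname{Ad}(\exp u_+)h$. So $\operatorname{ad}a_+$ has eigenvalues $0,\pm1$, its $1$-eigenspace is $\mathfrak g_1$, and its non-negative eigenspaces add up to $\mathfrak g_0\oplus\mathfrak g_1$.

**Lemma 3.6.** *Let $\dim M\ge3$. There are an adapted point $o$ and an $\mathfrak{sl}_2$-triple $(h_Y,Y,\bar Y)$, with span $\mathfrak s$, such that:*

1. *$Po$ and $\bar Po$ are open, and $u_\pm(o)=0$;*
2. *$Y\in\mathcal O\cap\mathfrak g_1$ and $[\mathfrak s,\sigma\mathfrak s]=0$;*
3. *$D=\frac12(h_Y-\sigma h_Y)$ equals the dominant element $\frac12(h_1+h_2)$ of $\mathfrak a$.*

*If $M$ is non-split, then moreover $\langle Y',\sigma_xY'\rangle=0$ and $[Y',\sigma_xY']=0$ for all $Y'\in\mathcal O$ and $x\in M$.*

*Proof.* Take an adapted point $o$ in an open $P$-orbit. Since $\theta\mathfrak q=\mathfrak q$, the orbit $\bar Po$ is open too. By the previous proof, $\sigma h=-h$ and $\sigma\gamma_j=-\gamma_{j^*}$ for an involution $j\mapsto j^*$. This gives (1).

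The number of cycles of $j\mapsto j^*$ is $\dim(\mathfrak a\cap\mathfrak q)$. By (T1) this is the real rank of $\mathfrak h$, because $\operatorname{ad}Z$ maps $\mathfrak p\cap\mathfrak q$ onto $\mathfrak p\cap\mathfrak h$ and preserves brackets of elements of $\mathfrak p$. By (T3), the involution is the identity in the split case and has no fixed point in the non-split case.

*Non-split case.* We claim that $1^*=2$. In group type, $\sigma$ fixes no root, so by Lemma 3.1 it sends positive roots to negative ones, and the claim follows. If $\mathfrak g$ is simple and $1^*=j\ge3$, then $(\gamma_2-\gamma_j)/2$ and its image $(\gamma_1-\gamma_{2^*})/2$ are distinct positive roots. This contradicts Lemma 3.1. So the triple $(h_1,E_1,F_1)$ satisfies (2) and (3).

The last assertion is clear in group type. If $\mathfrak g$ is simple, the function $\langle Y',\sigma Y'\rangle$ vanishes on $\operatorname{Ad}(HP)E_1=\mathbb R_{>0}\operatorname{Ad}(H)E_1$, which is open in $\mathcal O$. By analyticity it vanishes on $\mathcal O$. Differentiating in the direction $[U,Y']$ gives $\langle U,[Y',\sigma Y']\rangle=0$ for all $U$. Conjugation by $G$ then gives the assertion at every $x$.

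*Split case.* Here $\mathfrak a\subset\mathfrak q$, and $r\ge2$ because $\dim M\geq 3$. Put $\alpha=(\gamma_1-\gamma_2)/2$. The involution $\sigma\theta$ preserves $\mathfrak g_\alpha$, and we may assume that it has the eigenvalue $-1$ there. Indeed, if it does not, replace $o$ by $\exp\frac\pi2(E_1-F_1)\,o$. This multiplies $\sigma$ on each root space $\mathfrak g_\beta$ by $(-1)^{\beta(h_1)}$, and $\alpha(h_1)=1$. We still have $\mathfrak a\subset\mathfrak q$, so (1) still holds.

Choose $U\in\mathfrak g_\alpha$ with $\sigma\theta U=-U$, scaled so that $U$ and $-\theta U$ belong to an $\mathfrak{sl}_2$-triple. Put $k=\exp\frac\pi4(U+\theta U)$. Then $\sigma(k)=k^{-1}$, the element $k^2$ exchanges $\gamma_1$ and $\gamma_2$, and $k$ centralizes $h$ and $h_1+h_2$.

Take the triple $\operatorname{Ad}(k)(h_1,E_1,F_1)$. With $\mathfrak s_j=\operatorname{span}(h_j,E_j,F_j)$, we get
$$\sigma\mathfrak s=\operatorname{Ad}(k^{-1})\mathfrak s_1=\operatorname{Ad}(k)\mathfrak s_2,\qquad \sigma h_Y=-\operatorname{Ad}(k)h_2 .$$
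This gives (2) and (3). ∎

## 4. Horizons

### 4.1 Focusing

The mechanism is a Riccati inequality, as in Penrose's focusing argument [13].

Let $x(s)=\exp(sX)x$ with $X\in\mathfrak q_x$, and note that $X\in\mathfrak q_{x(s)}$ for all $s$. Fix a sign. Where $f_\pm(x(s))\ne0$, put
$$\phi_\pm(s)=-\langle a_\pm(x(s)),X\rangle,$$
and let $X=X_{-1}+X_0+X_1$ be the decomposition under $\operatorname{ad}a_\pm(x(s))$.

**Lemma 4.1.** *Along the geodesic,*
$$\frac{d}{ds}\log|f_\pm|=-\phi_\pm,\qquad \dot u_\pm=2X_1,\qquad \dot\phi_\pm=2\langle X_1,X_{-1}\rangle .$$

*Proof.* We treat the sign $+$ and drop it. Put $\sigma_s=\sigma_{x(s)}=e^{2s\operatorname{ad}X}\sigma_x$.

Differentiating $\sigma_sa=-a$ gives $\dot a+\sigma_s\dot a=2[X,a]=2X_{-1}-2X_1$. Now $\dot a=-\dot u$ lies in the $1$-eigenspace of $a$, and $\sigma_s\dot a$ lies in the $(-1)$-eigenspace. So $\dot u=2X_1$, and the formula for $\dot\phi$ follows.

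Next, $\frac d{ds}\langle v_i,\sigma_sv_j\rangle=-2\langle[X_0,v_i],\sigma_sv_j\rangle$. Hence
$$\frac{d}{ds}\log|f|=-2\operatorname{tr}(\operatorname{ad}X_0|_{\mathfrak g_1})=-\operatorname{tr}(\operatorname{ad}a\operatorname{ad}X_0)=\langle a,X\rangle .\qquad∎$$

**Proposition 4.2.** *Let $x=gH\notin\mathscr S(Q)$.*

1. *If $u_+(x)\in\Omega_+$ and $u_-(x)\in\Omega_-$, then $|f_+f_-|$ has negative derivative in every future causal direction at $x$.*
2. *If that derivative is negative in the direction $X\in C_x$, the geodesic $x(s)$ meets $\mathscr S(Q)$ for some $s>0$.*
3. *The derivative of $u_\pm$ in a direction $X\in C_x$ lies in $\overline\Omega_\pm$. For $X=\operatorname{Ad}(g)Z$ it lies in $\Omega_\pm$.*

*Proof.* (1) The derivative of $\log|f_+f_-|$ in the direction $X$ is $-\langle u_++u_-,X\rangle$. Decompose $Y\in\mathcal O$ under $\operatorname{ad}h$. Its components $Y_{\pm1}$ lie in $\mathcal O\cup\{0\}$. They are not both zero, since $Z\in\mathfrak g_1\oplus\mathfrak g_{-1}$ and $\langle Z,Y\rangle>0$. Hence
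$$\langle u_++u_-,Y\rangle=\langle u_+,Y_{-1}\rangle+\langle u_-,Y_1\rangle>0 .$$
The same then holds for every non-zero element of $W$.

(2) One of $\phi_+(0),\phi_-(0)$ is positive. Call that function $\phi$, and let $a$ be the corresponding $a_\pm$. By Carathéodory's theorem, $X=\sum_kY^k$ with at most $\dim\mathfrak g$ terms $Y^k\in\mathcal O$. Lemmas 4.1 and 2.1 give
$$\dot\phi=2\sum_{k,l}\langle Y^k_1,Y^l_{-1}\rangle\ \ge\ \kappa\sum_k\langle a,Y^k\rangle^2\ \ge\ \frac{\kappa}{\dim\mathfrak g}\,\phi^2 .$$
So $\phi$ cannot be defined on all of $[0,\infty)$, and the geodesic meets $\{f_+f_-=0\}$.

(3) Let $Y\in\mathcal O\cap\mathfrak g_{-1}$, and decompose it under $\operatorname{ad}a_+$. Since $Y\notin\mathfrak g_0\oplus\mathfrak g_1$, its component $Y_{-1}$ is non-zero, so it lies in $\mathcal O$. Then $\langle\dot u_+,Y\rangle=2\langle X,Y_{-1}\rangle$. This is non-negative by Lemma 2.1, and positive if $X=\operatorname{Ad}(g)Z$. The other sign is treated in the same way. ∎

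### 4.2 Existence

*Proof of Theorem 1.2(1).* Take $o$, $(h_Y,Y,\bar Y)$ and $D$ from Lemma 3.6. Since $\mathscr S(Q)\subset\mathscr S(P')\subset\mathscr S(P)$, a neighbourhood of $o$ consists of regular points.

*Trapped points.* We have $u_\pm(o)=0$ and $Z\in\mathfrak q_o$. By Proposition 4.2(3), for small $t>0$ the point $\exp(tZ)o$ lies in the open set where $u_+\in\Omega_+$ and $u_-\in\Omega_-$. By parts (1) and (2) of that proposition, every future causal geodesic from this set meets $\mathscr S(Q)$.

*A free ray.* The elements $Y$ and $-\sigma Y$ of $\mathcal O$ commute. So $X=\frac12(Y-\sigma Y)$ is a non-zero nilpotent element of $C_o$. The element $Y+\sigma Y$ fixes $o$, so the corresponding light ray is
$$\gamma(s)=\exp(sX)o=\exp(sY)o=\exp(-s\,\sigma Y)o .$$
As $Y\in\mathfrak n$ and $\sigma Y\in\bar{\mathfrak n}$, this ray stays in $Po\cap\bar Po$. Thus $o$ is free, and it lies on the horizon.

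*An open set of free points.* Put
$$\mathcal D=\{g\in G:\ g\gamma(s)\in Po\ \text{ for all }s\ge0\},$$
and define $\bar{\mathcal D}$ in the same way with $\bar P$. We claim that $\exp(\epsilon\bar Y)$ is interior to $\mathcal D$ for every small $\epsilon>0$.

Write $1+\epsilon s=e^t$, so that $t\geq 0$. A computation in $SL(2,\mathbb R)$ gives
$$\exp(\epsilon\bar Y)\exp(sY)=n_s\exp(-th_Y)\exp(\epsilon e^{-t}\bar Y),\qquad n_s=\exp(se^{-t}Y).$$
Since $se^{-t}\le1/\epsilon$, the element $n_s$ stays in a compact subset of $N$. The element $h_Y-D=\frac12(h_Y+\sigma h_Y)$ fixes $o$, commutes with $D$, and acts on $\bar Y$ by $-1$. Hence
$$\exp(\epsilon\bar Y)\gamma(s)=n_s\exp(-tD)\exp(\epsilon\bar Y)\,o .$$

Let $g$ be close to $e$. Then $n_s^{-1}gn_s=p\bar n$ with $p\in P$ and with $\bar n\in\bar N$ close to $e$, uniformly in $s$. Since $D$ is dominant, $\bar n_t=\exp(tD)\bar n\exp(-tD)$ stays close to $e$ for all $t\geq0$. Thus
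$$g\exp(\epsilon\bar Y)\gamma(s)\in P\,\bar n_t\exp(\epsilon\bar Y)\,o .$$
For small $\epsilon$, the point $\exp(\epsilon\bar Y)o$ lies in the open set $Po$, and so does its translate by $\bar n_t$. This proves the claim.

The same argument applies to $\bar P$ and the triple $(\sigma h_Y,-\sigma Y,-\sigma\bar Y)$. This triple gives the same ray $\gamma$ and replaces $D$ by $-D$. So $e$ lies in the closure of the interior of $\mathcal D$, and in the closure of the interior of $\bar{\mathcal D}$.

These two sets are left invariant under $P$ and $\bar P$ respectively. The map $g\mapsto(Pg,\bar Pg)$ is a submersion at $e$, because $\operatorname{Lie}P+\operatorname{Lie}\bar P=\mathfrak g$. Hence every neighbourhood of $e$ contains a non-empty open subset of $\mathcal D\cap\bar{\mathcal D}$. For $g$ in that subset, $g\gamma$ is a light ray from $go$ that avoids $\mathscr S(P)$.

The trapped points found above are trapped for all causal directions, and the free rays are nilpotent. So the conclusion holds for every larger light cone in $C\setminus\{0\}$. ∎

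### 4.3 Characterization

*Proof of Theorem 1.3.* If $u_+(x)\in\Omega_+$ and $u_-(x)\in\Omega_-$, all future causal geodesics from $x$ meet $\mathscr S(Q)$, by Proposition 4.2.

Conversely, suppose that $u_-(x)\notin\Omega_-$. The case of $u_+$ is symmetric. Choose $Y\in\mathcal O\cap\mathfrak g_1$ with $\langle u_-(x),Y\rangle\le0$, and put $X=Y-\sigma_xY$. By Lemma 3.6, $Y$ commutes with $\sigma_xY$. Hence $X$ is light-like, and $X=Y-\sigma_{x(s)}Y$ for all $s$. The ray $x(s)=\exp(2sY)x$ stays in $Qx$, so $f_+$ never vanishes on it.

As for $f_-$, we have $\phi_-=-2\langle a_-,Y\rangle$, and so $\phi_-(0)=2\langle u_-(x),Y\rangle\le0$. Decompose under $\operatorname{ad}a_-(x(s))$, and write $\sigma_s=\sigma_{x(s)}$. Then $X_{\pm1}=Y_{\pm1}-\sigma_sY_{\mp1}$. By Lemma 3.6, $\langle Y_{\pm1},\sigma_sY_{\pm1}\rangle=0$. Lemmas 4.1 and 2.1 therefore give
$$\dot\phi_-=4\langle Y_1,Y_{-1}\rangle=\tfrac\kappa2\,\phi_-^2 .$$
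Thus $\phi_-$ remains non-positive, $|f_-|$ does not decrease, and the ray never meets $\mathscr S(Q)$. This proves the formula for $BH$.

In particular $BH$ is open, and $u_\pm\in\overline\Omega_\pm$ at every regular point of its closure. Conversely, let $x=gH$ be a regular point at which $u_\pm\in\overline\Omega_\pm$. By Proposition 4.2(3), the geodesic with direction $\operatorname{Ad}(g)Z$ enters $BH$ at once. This gives the description of the horizon.

Finally, along a future causal curve that avoids the singularity, the increments of $u_\pm$ lie in $\overline\Omega_\pm$, by the same proposition. Since $\Omega_\pm+\overline\Omega_\pm\subset\Omega_\pm$, such a curve cannot leave $BH$. ∎

By Proposition 4.2, Theorem 1.3 can also be read as follows: $BH$ is the set where $|f_+f_-|$ has negative derivative in every future causal direction.

## 5. Simple examples

### 5.1 Anti de Sitter space and the symplectic group

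Write $AdS_l$, $l\geq 3$, as the quadric $z_0^2+t^2-y^2-\sum_{i\ge1}z_i^2=1$, and let $h$ be the boost in the $(t,y)$-plane. Comparing the characters by which $Q$ and $\bar Q$ act shows that $|f_+f_-|$ is a constant times a positive power of $|\chi|$, where $\chi=t^2-y^2$.

The gradient of $\chi$ has square norm $4\chi(1-\chi)$. So $BH$ is the part of $\{0<\chi<1\}$ where $\chi$ decreases towards the future. The horizon lies on the cone $z_0^2=\sum_{i\geq1} z_i^2$, in agreement with [6].

Now take $M=Sp(2n,\mathbb R)$, and write $g\in M$ in $n\times n$ blocks $g_{ij}$. Let $h$ be $\frac12\operatorname{diag}(I,-I)$ in both factors of $\mathfrak g$. The singularity $\mathscr S(Q)$ is $\{\det g_{12}\det g_{21}=0\}$. The non-zero blocks of $u_+$ are $(g_{11}g_{21}^{-1},-g_{21}^{-1}g_{22})$, and those of $u_-$ are $(g_{22}g_{12}^{-1},-g_{12}^{-1}g_{11})$. These matrices are symmetric, and Theorem 1.3 gives
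$$BH=\{g:\ g_{11}g_{21}^{-1}>0,\ \ g_{21}^{-1}g_{22}>0,\ \ g_{22}g_{12}^{-1}<0,\ \ g_{12}^{-1}g_{11}<0\}.$$
For $n=1$ this is the interior of the non-rotating BTZ black hole.

### 5.2 Lorentzian products

We now prove the second part of Theorem 1.4, which contains Theorem 1.2(3).

The minimal parabolic subgroup is transitive on $M''$. So $\mathscr S_c=\{\ell_+\ell_-=0\}\times M''$, where $\ell_\pm$ are the linear forms on the quadric $M'$ given by two non-orthogonal null vectors. Light rays project onto the null geodesics of $M'$, and also onto its time-like geodesics if $M''$ is not a point. The forms $\ell_\pm$ are affine along null geodesics.

Let $M'=AdS_l$. Along a time-like geodesic $\ddot\ell_\pm=-\ell_\pm$, so the geodesic meets the singularity. Hence the factor $M''$ plays no role. For $l\ge3$ there is a horizon by Theorem 1.2(1). For $l=2$, the gradients of $\ell_\pm$ are space-like at regular points, so the derivatives of $\ell_\pm$ in the two null directions do not vanish. Being trapped is then a locally constant property, and there is no horizon.

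Let $M'=dS_l$. The gradients of $\log|\ell_\pm|$ are two distinct unit time-like vectors, and $\ddot\ell_\pm=\ell_\pm$ along time-like geodesics. If $|\ell_\pm|$ increases towards the future at $x$, no future causal geodesic from $x$ meets $\{\ell_\pm=0\}$. If it decreases, all of them do, except the one tangent to its gradient. So whether $x$ is trapped depends only on two locally constant signs, and there is no horizon. ∎

## 6. Conclusions and perspectives

The black hole built from closed orbits is special to anti de Sitter space, because closed orbits are hypersurfaces only in Lorentzian signature. Once the non-open orbits are taken as the singularity, the relevant condition on an irreducible compactly causal space is tube type.

Two questions are not settled here. In the split case, and for parabolic subgroups smaller than $Q$, we prove that a horizon exists but do not give its equation. We also do not know which non-compactly causal spaces of higher rank acquire a horizon from $\mathscr S(P)$.

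## Appendix: Toolbox

**(T1) Orbits** (Matsuki [10]). Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a positive system. Call $x$ *adapted* if $x=kH$ with $k\in K$ and $\sigma_x\mathfrak a=\mathfrak a$. Then $\sigma_x$ commutes with $\theta$. The group $P$ has finitely many orbits in $M$, and each of them contains an adapted point. At such a point:

- if $Px$ is open, then $\mathfrak a\cap\mathfrak q$ is maximal abelian in $\mathfrak p\cap\mathfrak q$;
- if $Px$ is closed, then $\mathfrak a\cap\mathfrak h$ is maximal abelian in $\mathfrak p\cap\mathfrak h$, and $\sigma$ permutes the positive roots that do not vanish on it.

**(T2) Roots** ([9], [11], [14]). An irreducible symmetric space is compactly causal in exactly two cases. Either $\mathfrak g$ is simple Hermitian and the centre of $\mathfrak k$ lies in $\mathfrak q$, or $M$ is of *group type*, with $\mathfrak h$ simple Hermitian and $\mathfrak g\simeq\mathfrak h\oplus\mathfrak h$. In both cases there is a central element $Z$ of $\mathfrak k$, lying in $\mathfrak q$, such that $\operatorname{ad}Z$ is a complex structure on $\mathfrak p$.

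Let $r=\dim\mathfrak a$. The positive long roots $\gamma_1,\dots,\gamma_r$ are strongly orthogonal and have multiplicity one. The other roots are the $(\pm\gamma_i\pm\gamma_j)/2$ within a simple ideal, of multiplicity $m$, and possibly the $\pm\gamma_j/2$, of multiplicity $2b$. For simple $\mathfrak g$ we number the $\gamma_j$ decreasingly. In group type we let $\gamma_1,\gamma_2$ be the highest roots of the two ideals.

There are commuting $\mathfrak{sl}_2$-triples $(h_j,E_j,F_j)$, with $E_j\in\mathfrak g_{\gamma_j}$ and $F_j=-\theta E_j$, such that
$$Z=\tfrac12\sum_j(E_j-F_j)+Z_0,\qquad Z_0\in\mathfrak k,\quad[Z_0,\mathfrak a]=0 .$$
*Tube type* means $b=0$. In that case $Z_0=0$, and $h=\frac12\sum_j h_j$ defines the grading of Section 1.3.

The simple Hermitian algebras that are not of tube type are $\mathfrak{su}(p,q)$ with $p<q$, $\mathfrak{so}^*(4n+2)$ and $\mathfrak e_{6(-14)}$. For them $(m,b)$ equals $(2,q-p)$, $(4,2)$ and $(6,4)$ respectively. The bracket $\mathfrak g_{\gamma_j/2}\times\mathfrak g_{\gamma_j/2}\to\mathbb RE_j$ is a symplectic form.

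**(T3) Spaces of tube type** ([9]; see the tables in the introduction of [12]). The real rank of $\mathfrak h$ is $r/2$ or $r$. We call $M$ *non-split* in the first case and *split* in the second. Locally, the spaces are the following.

- Non-split: the simple Hermitian groups of tube type, $SO(2,n)/SO(1,n)$, $Sp(4n,\mathbb R)/Sp(2n,\mathbb C)$ and $SU(2n,2n)/Sp(n,n)$.
- Split: the spaces of Cayley type, $SU(n,n)/SO(n,n)$, $SO(2,p+q)/(SO(1,p)\times SO(1,q))$ with $p,q\ge1$, $SO^*(4n)/SO(2n,\mathbb C)$ and $E_{7(-25)}/SL(4,\mathbb H)$.
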